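\documentclass{article}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\limone}{\varprojlim\nolimits^{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\scrs}{\mathscr{S}}
\newcommand{\scrt}{\mathscr{T}}
\newcommand{\scru}{\mathscr{U}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\zhat}{\widehat{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
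\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Iterated Vietoris constructions and the higher homotopy groups of Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singular homotopy groups of a Peano continuum are not determined by its shape. We show that, for a locally simply connected continuum, they are determined in every degree by iterating the construction that defines the shape. Starting from a point, one repeatedly glues the previous stage over all small closed subsets, takes a homotopy limit as the scale tends to zero, and truncates. Each round produces the next Postnikov section. For simply connected spaces that are locally $(n-1)$-connected, each round gains $n-1$ degrees, and this gain is optimal. Through generalized covering spaces, the result extends to all path-connected $\pi_1$-residual metrizable spaces. The same method shows that the profinite completion of a simply connected finite complex has the weak homotopy type of a finite-dimensional Peano continuum, and that a finite-dimensional locally simply connected compactum is an ANR as soon as singular and Steenrod homology agree on its open subsets.
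\end{abstract}

\tableofcontents

\section{Introduction}

A central aim of infinitary algebraic topology is to compute the singular homotopy groups of Peano continua. The natural first attempt is to approximate a continuum $X$ by the nerves of its covers. If $X$ is locally $(n-1)$-connected, or $LC^{n-1}$, this gives the correct homology and homotopy groups in degrees less than $n$ \cite{Mardesic,KS}. In degree $n$ there are surjectivity theorems \cite{EKsurj,Melikhov} and a description of the kernel \cite{AB}. Computations from degree $n$ onward have concerned particular families of spaces. Eda and Kawamura found $\pi_n$ of shrinking wedges such as the $n$-dimensional Hawaiian earring $\bbh_n$ \cite{EK}. Brazas found $\pi_n$ of shrinking adjunction spaces over one-dimensional continua \cite{Brazas} and of shrinking wedges of non-simply connected complexes \cite{BrazasWedges}. He also computed a large subgroup of $\pi_{2n-1}(\bbh_n)$ \cite{BrazasWhitehead} and the \v{C}ech homotopy groups of $\bbh_n$ \cite{BrazasCech}.

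Passing to the limit over nerves cannot be the general method. Barratt and Milnor showed that the two-dimensional space $\bbh_2$ has singular homology in infinitely many degrees \cite{BM}, and two copies of $\bbh_2$ joined by an arc already have a third homotopy group that does not map onto the \v{C}ech group (Example \ref{sharpexample}). In this paper we show that polyhedral approximation does determine every homotopy group of a locally simply connected continuum, provided that it is applied repeatedly. The argument rests on three observations.
\begin{enumerate}
\item An infinite product of shrinking $k$-loops is the fixed point of a contraction. Consequently, the homotopy groups of any shrinking tree of simply connected compacta form a tower with $\varprojlim=\limone=0$. This holds in all degrees.
\item If the small subsets of $X$ are replaced by their Postnikov sections, then, in a range of degrees, the error is assembled linearly from their homotopy groups. By (1), the error disappears as the scale tends to zero.
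\item This range extends beyond the Postnikov section that we started with, so the procedure can be repeated.
\end{enumerate}

Let $F$ be a functor from compact metric spaces to homotopy types. We define its \textit{Vietoris construction} by
\[\bfV F(X)=\holim_{\epsilon\to 0}\ \hocolim_{A\subseteq X,\ \diam(A)<\epsilon}F(A),\]
where $A$ ranges over non-empty closed subsets, ordered by inclusion. When $F$ is constant at a point, the homotopy colimits are the Vietoris complexes of $X$, and $\bfV F(X)$ is the Steenrod homotopy type of strong shape theory \cite{Porter,EH,Melikhov}. Write $P_k$ for the $k$-th Postnikov section, and set
\[V_1(X)=\ast,\qquad V_k(X)=P_k\big(\bfV V_{k-1}(X)\big)\quad\text{for }k\geq 2.\]
No maps of spheres or simplices into $X$ enter this definition. It uses only the closed subsets of $X$, their diameters, and their inclusions. Our main result is the following.

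\begin{theorem}\label{mainthm}
Let $X$ be an $LC^1$ Peano continuum and let $k\geq 2$. There are natural isomorphisms
\[\pi_j(X)\cong\pi_j(V_k(X))\qquad\text{for all }j<k.\]
If $X$ is simply connected, then $V_k(X)$ is naturally weakly equivalent to $P_k(X)$. In particular, $\pi_k(X)\cong\pi_k(V_k(X))$.
\end{theorem}

There is no restriction on the dimension of $X$ or on its set of wild points. A single round of the construction can be described with finite covers.

\begin{theorem}\label{stepthm}
Let $n\geq 2$, let $q\geq n-1$, and let $X$ be a simply connected $LC^{n-1}$ compactum. Let $\scru_1,\scru_2,\dots$ be finite covers of $X$ by closed sets whose interiors cover $X$, each refining the last, with mesh tending to zero. Let $X_m$ be the homotopy colimit of the spaces $P_q(A)$, where $A$ ranges over the non-empty intersections of members of $\scru_m$. Then for $2\leq k\leq q+n-1$ there is an exact sequence
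\[0\to\limone_m\pi_{k+1}(X_m)\to\pi_k(X)\to\varprojlim\nolimits_m\pi_k(X_m)\to 0.\]
For every $n$ and $q$, the bound $q+n-1$ is best possible.
\end{theorem}

For $k\leq q$ this is formal. The content of the theorem is that the $q$-types of the small subsets of $X$ determine $n-1$ further homotopy groups of $X$, however large $q$ is.

The spaces studied in \cite{Brazas} typically have wild fundamental groups. Following that paper, we reach them through generalized universal covering spaces. A space is \textit{$\pi_1$-residual} if every sequence of null-homotopic loops that is based at a point and converges to it admits null-homotopies converging to that point.

\begin{corollary}\label{residualcor}
Let $X$ be a path-connected, $\pi_1$-residual metrizable space with generalized universal covering space $\wt{X}$. For every $k\geq 2$,
\[\pi_k(X)\cong\varinjlim_{K}\pi_k(V_k(K)),\]
where $K$ ranges over the compact subsets of $\wt{X}$ that contain the basepoint.
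\end{corollary}

These results reduce the homotopy groups of a wild space to finitely many operations of classical homotopy theory. They are recursive and do not give a closed formula, and they make no claim about spaces that fail to be $\pi_1$-residual. Observation (1) also has two applications that can be stated without the recursion. The first identifies the entire weak homotopy type of a family of wild continua.

\begin{theorem}\label{completionthm}
For every simply connected finite CW-complex $K$, there is an $LC^1$ Peano continuum of dimension at most $\dim(K)+1$ that is weakly homotopy equivalent to the profinite completion of $K$.
\end{theorem}

The second shows that, among locally simply connected compacta, every failure of local connectivity produces anomalous singular homology.

\begin{theorem}\label{anrthm}
Let $X$ be an $LC^1$ compactum. Suppose that, for every open $U\subseteq X$, the natural map from the singular homology of $U$ to its Steenrod homology with compact supports is an isomorphism. Then $X$ is $LC^r$ for all $r$. In particular, if $X$ is finite dimensional, then $X$ is an ANR.
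\end{theorem}

Several ingredients have earlier sources. The operation $\bfV$ is a homotopical form of the dual of Grothendieck's plus construction, which is used to cosheafify precosheaves; see \cite{Prasolov}. Observation (1) repackages the infinite horizontal and vertical concatenations of \cite{EK,Brazas}. The thickenings that we use are skeleta of Milnor's compactified telescope \cite{Milnor,Melikhov}, and they play the role that Whitney covers play in \cite{Brazas}.

Section \ref{sectiontowers} establishes (1). Sections \ref{sectionthick} and \ref{sectionvietoris} develop the thickenings and the Vietoris construction. Theorems \ref{mainthm} and \ref{stepthm} and Corollary \ref{residualcor} are proved in Section \ref{sectionmain}, and Theorems \ref{completionthm} and \ref{anrthm} in Section \ref{sectionapps}.

\section{Infinite products and complete towers}\label{sectiontowers}

Throughout, $I=[0,1]$ and $n\geq 2$. A \textit{compactum} is a non-empty compact metrizable space. A space is $LC^r$ if each neighborhood $U$ of each point contains a neighborhood $U'$ of that point such that every map $S^k\to U'$, $0\leq k\leq r$, extends to a map $D^{k+1}\to U$. A metrizable space is \textit{sequentially $r$-connected} in the sense of \cite[Section 2.4]{Brazas} exactly when it is $r$-connected and $LC^r$, and we use the term with this meaning.

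Homotopy-theoretic constructions are performed in simplicial sets, and a space is identified with its singular complex. Homotopy limits and colimits are those of \cite{BK}, with a functorial fibrant replacement applied before each homotopy limit. We use a functorial Postnikov section $Z\subseteq P_qZ$ obtained by attaching cells, so that the pair $(P_qZ,Z)$ is $(q+1)$-connected. We write $\pi^s_j(Z,Z')$ for the $j$-th stable homotopy group of $Z/Z'$.

\begin{remark}[The stable range]\label{stableremark}
Suppose that $q\geq n-1$, that $Z'$ is $(n-1)$-connected, and that $(Z,Z')$ is $(q+1)$-connected. By homotopy excision \cite[Proposition 4.28]{Hatcher}, the map $\pi_j(Z,Z')\to\pi_j(Z/Z')$ is bijective for $j\leq q+n$. Since $Z/Z'$ is $(q+1)$-connected and $q+n\leq 2q+1$, the Freudenthal theorem gives a natural isomorphism $\pi_j(Z,Z')\cong\pi_j^s(Z,Z')$ for $j\leq q+n$.
\end{remark}

\subsection{Complete towers}

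A \textit{tower} $M$ is an inverse sequence $M_1\leftarrow M_2\leftarrow\cdots$ of abelian groups. We denote the bonding maps, and the induced shift on $\prod_mM_m$, by $\sigma$. The kernel and cokernel of $1-\sigma$ are $\varprojlim M$ and $\limone M$. A tower is \textit{pro-zero} if, for each $m$, some map $M_{m'}\to M_m$ is zero.

\begin{definition}
A tower $M$ is \textit{complete} if $\varprojlim M=\limone M=0$.
\end{definition}

In a complete tower, any sequence $a_m\in M_m$ determines unique elements $s_m\in M_m$ with $s_m=a_m+\sigma s_{m+1}$. We regard $s_1$ as the infinite sum of the $a_m$. Completeness is invariant under pro-isomorphism, and hence under passing to a subsequence or to an interleaved tower. A complete tower that satisfies the Mittag-Leffler condition is pro-zero. In particular, a complete tower with bijective bonding maps is zero.

\begin{lemma}\label{closurelemma}
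Let $\phi:M\to M'$ be a map of towers, where $\limone M=0$ and $M'$ is complete. Then the image and cokernel of $\phi$ are complete, and $\limone\ker(\phi)=0$. Complete towers are closed under kernels, cokernels, and extensions, and under $-\otimes G$ and $\operatorname{Tor}(-,G)$ for finitely generated $G$.
\end{lemma}

\begin{proof}
The image has trivial $\varprojlim$ because it lies in $M'$, and trivial $\limone$ because it is a quotient of $M$. The statements about kernels, cokernels, and extensions then follow from the six-term sequence for $\varprojlim$ and $\limone$. The last statement reduces to cyclic $G$, where the two functors are the cokernel and kernel of multiplication by an integer (or $G=\bbz$).
\end{proof}

\begin{lemma}\label{sslemma}
Consider a tower of first-quadrant spectral sequences $E^2_{p,t}\Rightarrow H_{p+t}$. If $E^2_{p,t}$ is complete for all $p$ and all $t\leq N$, then $H_j$ is complete for $j\leq N$.
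\end{lemma}

\begin{proof}
We show by induction on $r$ that $E^r_{p,t}$ is complete if $p+t\leq N$, and that $\limone E^r_{p,t}=0$ if $p+t=N+1$ and $p\geq 1$. This holds for $r=2$. No non-zero differential leaves the column $p=0$. Hence, by Lemma \ref{closurelemma}, the cycles and boundaries on the $r$-th page are complete in total degree at most $N$, and the cycles have trivial $\limone$ if $p+t=N+1$ and $p\geq 1$. This gives the inductive step. For $j\leq N$, the tower $H_j$ therefore has a finite filtration with complete quotients.
\end{proof}

\subsection{Infinite products over trees}

\begin{definition}
A \textit{shrinking tree} $K_\bullet$ consists of finite sets $\Lambda_1,\Lambda_2,\dots$, functions $\Lambda_{m+1}\to\Lambda_m$ written $\mu\mapsto\mu'$, compact metric spaces $K_\lambda$, and maps $f_\mu:K_\mu\to K_{\mu'}$, subject to the following condition. For each $\lambda\in\Lambda_m$, let $\epsilon(\lambda,t)$ be the largest diameter of the image of $K_\nu\to K_\lambda$, where $\nu\in\Lambda_{m+t}$ lies over $\lambda$. Then $\epsilon(\lambda,t)\to 0$ as $t\to\infty$. (We take $\epsilon(\lambda,t)=0$ if there is no such $\nu$.)

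For a functor $h$ with values in abelian groups, $h(K_\bullet)$ denotes the tower $\{\bigoplus_{\lambda\in\Lambda_m}h(K_\lambda)\}_m$.
\end{definition}

\begin{lemma}[Completeness]\label{completenesslemma}
If $K_\bullet$ is a shrinking tree of simply connected compacta, then $\pi_k(K_\bullet)$ is complete for every $k\geq 2$.
\end{lemma}

\begin{proof}
Choose basepoints $b_\lambda\in K_\lambda$ and paths $\gamma_\mu$ in $K_{\mu'}$ from $b_{\mu'}$ to $f_\mu(b_\mu)$. Give each space $\Omega^k(K_\lambda,b_\lambda)$ of $k$-loops the supremum metric $d$, which is complete, and let $\Omega$ be the product of all these spaces. Then $\pi_0(\Omega)=\prod_\lambda\pi_k(K_\lambda)$. Define a continuous map $T:\Omega\to\Omega$ by
\[(Tg)_\lambda=\prod_{\mu'=\lambda}\gamma_\mu\ast(f_\mu\circ g_\mu).\]
Here $\ast$ denotes path-conjugation, and the product is a finite concatenation in a fixed order, constant if it has no factors. The map $T$ induces $\sigma$ on $\pi_0(\Omega)$.

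For any $g,h\in\Omega$, the $k$-loops $(T^tg)_\lambda$ and $(T^th)_\lambda$ agree outside finitely many cubes, one for each $\nu$ lying $t$ levels above $\lambda$. On the cube for $\nu$, both take values in the image of $K_\nu$. Therefore
\[d\big((T^tg)_\lambda,(T^th)_\lambda\big)\leq\epsilon(\lambda,t).\]
It follows that $T$ has a unique fixed point $e$, and that in each coordinate $T^tg\to e$ uniformly in $g$.

Suppose $\sigma[g]=[g]$, and choose a path $H$ in $\Omega$ from $g$ to $Tg$. The infinite concatenation $H\cdot TH\cdot T^2H\cdots$ extends continuously to a path from $g$ to $e$. Thus $[e]$ is the only class fixed by $\sigma$. Since $0$ is fixed, $1-\sigma$ is injective.

Given $u\in\Omega$, define $T_u(g)_\lambda=u_\lambda\cdot(Tg)_\lambda$. The iterates of $T_u$ satisfy the same estimate, so $T_u$ has a fixed point $g$. Then $(1-\sigma)[g]=[u]$, and so $1-\sigma$ is surjective.
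\end{proof}

\section{Thickenings of small compacta}\label{sectionthick}

A small closed subset of an $LC^{n-1}$ space need not be locally connected. The next lemma factors its inclusion through a sequentially $(n-1)$-connected compactum, in a way that respects inclusions.

\begin{lemma}[Thickening]\label{thickeninglemma}
Let $X$ be an $LC^{n-1}$ metric space, let $K\subseteq X$ be a compactum, and let $\epsilon>0$. There are a compactum $Y\supseteq K$, a map $\rho:Y\to X$ extending the inclusion of $K$, and a number $\delta>0$ with the following property. To each compactum $A\subseteq K$ with $\diam(A)<\delta$ we may assign a compactum $A^+\subseteq Y$ so that
\begin{enumerate}
\item $A\subseteq A^+$, and $A^+\subseteq B^+$ whenever $A\subseteq B$;
\item $A^+$ is sequentially $(n-1)$-connected;
\item $\diam\rho(A^+)<\epsilon$.
\end{enumerate}
Moreover, $Y$ may be chosen to be $LC^{n-1}$, and also to be simply connected if $X$ is simply connected.
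\end{lemma}

\begin{proof}
\textit{Step 1: telescopes.} Embed $K$ in the Hilbert cube $I^\bbn=I^\bbn\times\{0\}\subseteq I^\bbn\times I$, and regard $I^i\subseteq I^\bbn$ as the set of points whose coordinates after the $i$-th are zero. Divide $I^i$ into closed cubes of side $2^{-i}$, which we call \textit{cubes of level $i$}. Such a cube is \textit{near} $A$ if it meets the projection of $A$ to $I^i$. A cube of level $i+1$ near $A$ projects into a cube of level $i$ near $A$. For a cube $c$ of level $i$, define the convex polytope
\[R(c)=\{(x,t)\mid x\in c\times I\subseteq I^{i+1},\ 2^{-i-1}\leq t\leq 2^{-i},\ x_{i+1}\leq 2-2^{i+1}t\}.\]
Fix a large integer $m$. For a compactum $A\subseteq K$, let $M(A)$ be the union of $A$ and all $R(c)$ with $c$ near $A$ and of level at least $m$. This set is compact.

Choose $\delta$ so that, on any subset of $K$ of diameter less than $\delta$, each of the first $m$ coordinates varies by less than $2^{-m}$. For $\diam(A)<\delta$, let $C(A)\subseteq I^m$ be the smallest product of intervals containing all cubes of level $m$ near $A$. Its sides have length at most $3\cdot 2^{-m}$. Put
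\[L(A)=M(A)\cup(C(A)\times\{2^{-m}\}),\qquad L'=M(K)\cup(I^m\times\{2^{-m}\}),\]
and let $L\subseteq L'$ be the union of all the sets $L(A)$ and $M(K)$.

For $0\leq s\leq 2^{-m}$ define $h_s(x,t)=(x',t')$, where
\[t'=\max(s,t),\qquad x'_j=\min\big(x_j,\max(0,2-2^jt')\big).\]
This homotopy preserves each of $L(A)$, $L$, and $L'$, and $h_0$ is the identity. For $s>0$, the map $h_s$ retracts each of them onto the compact polyhedron where $t\geq s$, and the tracks of $\{h_u\}_{u\leq s}$ are uniformly small when $s$ is small. By Hanner's domination criterion \cite[Chapter IV]{Hu}, all these spaces are ANRs. Taking $s=2^{-m}$ shows that $L(A)$ and $L'$ are contractible.

\textit{Step 2: skeleta.} The space $L'\setminus K$ is a locally finite union of polytopes $R(c)$ and $c\times\{2^{-m}\}$. Triangulate it so that all of them are subcomplexes. The diameters of the simplices then tend to zero as they approach $K$. Let $Y$ be the union of $K$ and the $n$-skeleton of $L\setminus K$, and let $A^+=Y\cap L(A)$. Condition (1) is clear.

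Let $Z$ be $L$ or some $L(A)$, and let $g:D^k\to Z$ be a map with $k\leq n$. List the simplices of $Z\setminus K$ of dimension greater than $n$ so that each comes after the finitely many simplices of which it is a proper face. When a simplex $\tau$ is reached, replace $g$ on $g^{-1}(\tau)$ by a map to $\partial\tau$ that extends the restriction of $g$ to $g^{-1}(\partial\tau)$. Such a map exists because $\dim g^{-1}(\tau)\leq\dim\partial\tau$. The process is locally finite away from $g^{-1}(K)$, and each value moves within a single simplex. Since simplices near $K$ are small, the result is a continuous map $D^k\to Y\cap Z$. It agrees with $g$ on $g^{-1}(Y)$, and it is small if $g$ is a small disk near $K$.

Since $Z$ is locally contractible, it follows that $Y\cap Z$ is $LC^{n-1}$ at the points of $K$. At all other points it is a polyhedron. If $Z$ is contractible, it also follows that $Y\cap Z$ is $(n-1)$-connected. This proves (2) and shows that $Y$ is $LC^{n-1}$.

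\textit{Step 3: the map $\rho$.} By compactness of $K$, for every $\eta>0$ there is an $\eta'>0$ such that any map $S^{k-1}\to X$, $1\leq k\leq n$, whose image meets $K$ and has diameter less than $\eta'$ extends to a disk of diameter less than $\eta$. Send each vertex of $Y\setminus K$ to a nearest point of $K$. Extend over the simplices by induction on dimension, each time choosing an extension whose diameter is at most twice the infimum of the possible diameters. If $m$ is large, all these extensions exist and are small, and their diameters tend to zero as the simplices approach $K$. Hence they define a continuous map $\rho$. The sets $L(A)$ are uniformly small when $m$ is large, so (3) holds for large $m$.

Finally, suppose that $X$ is simply connected. Enlarge $Y$ by the $2$-skeleton of $I^m\times\{2^{-m}\}$. The map $\rho$ extends over the finitely many new simplices. The enlarged space is still $LC^{n-1}$. It is simply connected by the argument of Step 2, applied in the contractible space $L'$ with $k\leq 2$.
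\end{proof}

\section{The Vietoris construction}\label{sectionvietoris}

\subsection{Definition and examples}

In this section $F$ denotes a functor from compacta to simplicial sets. We write $S$ for the singular complex functor, and $P_q$ for the functor $X\mapsto P_qS(X)$.

\begin{definition}
A \textit{sieve} on a compactum $X$ is a family $\scrs$ of subcompacta that contains all sufficiently small subcompacta and is closed under passing to subcompacta. We define
\[F(\scrs)=\hocolim_{A\in\scrs}F(A),\qquad \bfV F(X)=\holim_{\scrs}F(\scrs).\]
\end{definition}

If $f:X\to Y$ is a map and $\scrt$ is a sieve on $Y$, then $f^\ast\scrt=\{A\mid f(A)\in\scrt\}$ is a sieve on $X$. The maps $F(f^\ast\scrt)\to F(\scrt)$ make $\bfV F$ a functor on compacta. Any decreasing sequence of sieves with mesh tending to zero is cofinal and may be used to compute $\bfV F(X)$. In particular, this definition agrees with the one in the introduction.

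\begin{example}[The constant functor]
The non-empty finite sets in $\scrs$ are the simplices of a Vietoris complex of $X$. The finite subsets of any $A\in\scrs$ form a directed set, so by Quillen's Theorem A this complex is equivalent to $\ast(\scrs)$, the nerve of $\scrs$. Thus $\bfV(\ast)(X)$ is the Steenrod homotopy type of $X$.
\end{example}

\begin{proposition}\label{singprop}
For every sieve $\scrs$ on $X$, the map $S(\scrs)\to S(X)$ is a weak equivalence. Hence $\bfV S(X)$ is naturally weakly equivalent to $S(X)$.
\end{proposition}

\begin{proof}
In simplicial degree $k$, the bisimplicial set defining $S(\scrs)$ is the disjoint union, over all singular $k$-simplices $s$, of the nerves of the posets $\{A\in\scrs\mid\im(s)\subseteq A\}$. Each of these posets is empty or has least element $\im(s)$. So $S(\scrs)$ is equivalent to the subcomplex of $S(X)$ formed by the simplices with image in $\scrs$. The inclusion of this subcomplex is a weak equivalence by barycentric subdivision. The natural equivalence is the projection of the homotopy limit to the sieve of all subcompacta, followed by the map to $S(X)$ (after fibrant replacement).
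\end{proof}

\begin{definition}
Two functors are \textit{equivalent on} a class of compacta if they are joined by a zigzag of natural transformations, defined on all compacta, each of which is a weak equivalence on every member of the class.
\end{definition}

\subsection{Adapted covers}

Let $X$ be an $LC^{n-1}$ compactum. For a finite cover $\scru_m$ of $X$ by compacta whose interiors cover $X$, let $\scrs_m$ be the sieve of all compacta contained in a member of $\scru_m$.

Given $\scru_m$, choose $\epsilon$ so that every set of diameter less than $3\epsilon$ lies in a member of $\scru_m$. Apply Lemma \ref{thickeninglemma} with $K=X$, and choose $\scru_{m+1}$ with mesh less than $\min(\delta,\epsilon,1/m)$. For each $U\in\scru_{m+1}$, choose $U'\in\scru_m$ containing the $\epsilon$-neighborhood of $U$. Then every $A\in\scrs_{m+1}$ has a thickening $A^+$, and
\begin{equation}\label{adaptedeq}
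A\subseteq U\quad\Longrightarrow\quad A\subseteq\rho(A^+)\subseteq U'.
\end{equation}
We call a sequence of covers constructed in this way \textit{adapted}. The thickenings and the map $\rho$ depend on $m$, which we suppress.

\begin{lemma}[Locality]\label{localitylemma}
If $F$ and $F'$ are equivalent on sequentially $(n-1)$-connected compacta, then $\bfV F$ and $\bfV F'$ are equivalent on $LC^{n-1}$ compacta.
\end{lemma}

\begin{proof}
It suffices to treat a single natural transformation $F\to F'$. Choose adapted covers of an $LC^{n-1}$ compactum $X$, and put $F_m^+=\hocolim_{A\in\scrs_{m+1}}F(A^+)$. The maps $A\subseteq A^+\to\rho(A^+)$ induce
\[F(\scrs_{m+1})\to F_m^+\to F(\scrs_m).\]
The composite is induced by the order-preserving function $A\mapsto\rho(A^+)$ and the inclusions $A\subseteq\rho(A^+)$. These inclusions give a homotopy, natural in $F$, from the bonding map to the composite.

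The homotopy limit of a tower is the homotopy equalizer of the identity and the shift on its product. So replacing the bonding maps by these composites changes $\bfV F(X)$ only by a weak equivalence that is natural in $F$. The new tower is interleaved with $\{F_m^+\}$. Finally, $F_m^+\to(F')_m^+$ is a weak equivalence for every $m$, because each $A^+$ is sequentially $(n-1)$-connected.
\end{proof}

A \textit{compactum over $X$} is a compactum with a map to $X$. We write $\colim_p$ for the $p$-th derived functor of the colimit.

\begin{lemma}\label{cechlemma}
Let $X$ be an $LC^{n-1}$ compactum with adapted covers, and let $h$ be a functor from compacta over $X$ to abelian groups. Suppose that $h(K_\bullet)$ is complete for every shrinking tree of sequentially $(n-1)$-connected compacta over $X$. Then the tower $\{\colim_p^{\scrs_m}h\}_m$ is complete for every $p\geq 0$.
\end{lemma}

\begin{proof}
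Let $\Lambda_m^p$ be the set of tuples $\lambda=(U_0,\dots,U_p)$ of members of $\scru_m$ for which $A_\lambda=U_0\cap\dots\cap U_p$ is non-empty. For fixed $A\in\scrs_m$, the tuples with $A\subseteq A_\lambda$ span the ordered chain complex of a simplex. These complexes form a resolution of the constant contravariant functor $\bbz$ on $\scrs_m$ by sums of representable functors. Therefore $\colim_\ast^{\scrs_m}h$ is the homology of the \v{C}ech complex
\[C_p^m=\bigoplus_{\lambda\in\Lambda_m^p}h(A_\lambda).\]
The bonding maps are induced by the chain maps given by $\lambda\mapsto\lambda'=(U_0',\dots,U_p')$.

Fix $p$ and put $K_\lambda=A_\lambda^+$ for $m\geq 2$, regarded as a compactum over $X$ by means of $\rho$. By (\ref{adaptedeq}), the inclusion $A_\lambda\subseteq A_{\lambda'}$ factors through $K_\lambda$. The composites $K_\mu\to A_{\mu'}\subseteq K_{\mu'}$ make $K_\bullet$ a shrinking tree over $X$, because the mesh of $\scru_m$ tends to zero. The tower $\{C_p^m\}_m$ is interleaved with $h(K_\bullet)$ and is therefore complete. By Lemma \ref{closurelemma}, the homology of a complex of complete towers is complete.
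\end{proof}

\section{Homotopy groups of locally simply connected spaces}\label{sectionmain}

\subsection{One round of the construction}

Proposition \ref{singprop} and the transformation $S\to P_q$ give a natural comparison map $X\simeq\bfV S(X)\to\bfV P_q(X)$.

\begin{theorem}\label{steptheorem}
Let $q\geq n-1$ and let $X$ be a simply connected $LC^{n-1}$ compactum. Then $\pi_j(X)\to\pi_j(\bfV P_q(X))$ is bijective for $j\leq q+n-1$.
\end{theorem}

\begin{proof}
Choose adapted covers, and put $X_m=P_q(\scrs_m)$ and $X_m'=S(\scrs_m)\simeq X$. A point of $X$ determines compatible basepoints. Homotopy colimits preserve the connectivity of maps, so $(X_m,X_m')$ is $(q+1)$-connected. We first show that
\begin{equation}\label{claimeq}
\{\pi_j(X_m,X_m')\}_m\text{ is complete for }j\leq q+n.
\end{equation}

\textit{Step 1: removing the low homotopy groups.} Let $B=P_{n-1}(P_q(X))$. The homology groups of an $LC^{n-1}$ compactum are finitely generated in degrees less than $n$ (see \cite[Section 6]{Melikhov}). By Serre's finiteness theorem, $B$ has finitely generated homotopy groups. Choose a fibration $E\to B$ with $E$ contractible. Its fiber $L\simeq\Omega B$ is connected and has finitely generated homology in each degree. For a simplicial set $Z$ over $B$, write $\wt{Z}=Z\times_BE$. This operation commutes with homotopy colimits over $B$. (If $n=2$, then $B$ is contractible and this step may be ignored.)

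For a compactum $A$ over $X$, we have maps $A\to P_q(A)\to P_q(X)\to B$. Define
\[h_j(A)=\pi_j^s\big(\wt{P_q(A)},\wt{A}\big).\]

\textit{Step 2: the local groups.} Let $K_\bullet$ be a shrinking tree of sequentially $(n-1)$-connected compacta over $X$. For each of its members $K$, and for $t\leq q+n$, Remark \ref{stableremark} gives natural isomorphisms
\[\pi_t^s(P_q(K),K)\cong\pi_t(P_q(K),K)\cong\begin{cases}0&\text{if }t\leq q+1,\\ \pi_{t-1}(K)&\text{if }t\geq q+2.\end{cases}\]
By Lemma \ref{completenesslemma}, the tower $\pi_t^s(P_q(K_\bullet),K_\bullet)$ is complete for $t\leq q+n$.

For $\lambda\in\Lambda_1$, the space $P_q(K_\lambda)$ is $(n-1)$-connected, so its map to $B$ is null-homotopic. Choose a fiber homotopy trivialization of $E$ over $P_q(K_\lambda)$, and pull it back to all members of the tree lying over $\lambda$. This identifies $h_j(K_\nu)$ with $\pi_j^s(P_q(K_\nu)\times L,K_\nu\times L)$, compatibly with the bonding maps. We obtain a tower of Atiyah--Hirzebruch spectral sequences
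\[H_p\big(L;\pi_t^s(P_q(K_\bullet),K_\bullet)\big)\Longrightarrow h_{p+t}(K_\bullet).\]
By the universal coefficient theorem and Lemma \ref{closurelemma}, the left side is complete for $t\leq q+n$. By Lemma \ref{sslemma}, $h_j(K_\bullet)$ is complete for $j\leq q+n$.

\textit{Step 3: assembling the local groups.} The spectral sequence of a homotopy colimit \cite[XII.5.7]{BK} gives a tower of spectral sequences
\[\colim_p^{\scrs_m}h_t\Longrightarrow\pi_{p+t}^s(\wt{X}_m,\wt{X}_m').\]
By Step 2 and Lemmas \ref{cechlemma} and \ref{sslemma}, the tower $\{\pi_j^s(\wt{X}_m,\wt{X}_m')\}_m$ is complete for $j\leq q+n$. Now $\pi_j(X_m,X_m')\cong\pi_j(\wt{X}_m,\wt{X}_m')$ for all $j$. In particular, the pair $(\wt{X}_m,\wt{X}_m')$ is $(q+1)$-connected. The space $\wt{X}_m'$ is $(n-1)$-connected, being the homotopy fiber of $X\to B$. So Remark \ref{stableremark} applies again, and (\ref{claimeq}) follows.

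\textit{Step 4: the limit.} Let $\Phi_m$ be the homotopy fiber of $X_m'\to X_m$. Then $\Phi=\holim_m\Phi_m$ is the homotopy fiber of $\bfV S(X)\to\bfV P_q(X)$. The base of this fibration is connected, since every $X_m$ is simply connected. By (\ref{claimeq}), the tower $\{\pi_t(\Phi_m)\}$ is complete for $t\leq q+n-1$. The Milnor sequence
\[0\to\limone\pi_{t+1}(\Phi_m)\to\pi_t(\Phi)\to\varprojlim\pi_t(\Phi_m)\to 0\]
shows that $\pi_t(\Phi)=0$ for $t\leq q+n-2$. Hence the comparison map is onto on $\pi_j$ for $j\leq q+n-1$. In the same range, the homomorphism
\[\pi_j(\Phi)\to\pi_j(\bfV S(X))\cong\varprojlim\pi_j(X_m')\]
factors through $\varprojlim\pi_j(\Phi_m)=0$. So the comparison map is also injective on $\pi_j$.
\end{proof}

\begin{example}[The range is sharp]\label{sharpexample}
Let $q\geq n-1$, and let $X$ consist of $\bbh_n$ and $\bbh_{q+1}$ with their wedge points joined by an arc. Since $\bbh_r$ is $(r-1)$-connected and $LC^{r-1}$ \cite{EK}, the space $X$ is sequentially $(n-1)$-connected. We show that $\pi_{q+n}(X)\to\varprojlim\pi_{q+n}(X_m)$ is not onto.

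Let $a_i\in\pi_n(X)$ and $b_i\in\pi_{q+1}(X)$ be the classes of the $i$-th spheres of the two earrings. For each $m$, some tail $A$ of $\bbh_{q+1}$ lies in $\scrs_m$, and $P_q(A)$ is contractible. Hence all but finitely many $b_i$ vanish in $X_m$. The series of Whitehead products $\sum_i[a_i,b_i]$ therefore defines an element of $\varprojlim\pi_{q+n}(X_m)$. Suppose that it is the image of $\xi\in\pi_{q+n}(X)$.

Let $r_J$ be the retraction of $X$ onto the union of the arc and the first $J$ spheres of each earring. Like any map to a polyhedron, $r_J$ factors up to homotopy through a Vietoris complex $\ast(\scrs_m)$, and hence through $X_m$. Thus $(r_J)_\#(\xi)=\sum_{i\leq J}[a_i,b_i]$, whose matrix of coefficients has rank $J$. On the other hand, $X$ is weakly equivalent to the wedge of CW-approximations of the two earrings, so
\[\pi_{q+n}(X)\cong\pi_{q+n}(\bbh_n)\oplus\pi_{q+n}(\bbh_{q+1})\oplus\big(\pi_n(\bbh_n)\otimes\pi_{q+1}(\bbh_{q+1})\big).\]
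The last component of $\xi$ is a finite sum of simple tensors. This bounds the rank independently of $J$, which is a contradiction. The same argument shows that $\pi_{q+n}(X)$ does not map onto the \v{C}ech homotopy group.
\end{example}

\begin{proof}[Proof of Theorem \ref{stepthm}]
Each member of $\scrs_m$ lies in a smallest intersection of members of $\scru_m$. Hence the non-empty intersections are homotopy cofinal in $\scrs_m$, and the space $X_m$ of the statement is equivalent to $P_q(\scrs_m)$. The bonding maps are induced by the inclusions $\scrs_{m+1}\subseteq\scrs_m$. The exact sequence is the Milnor sequence for $\bfV P_q(X)\simeq\holim_mX_m$, combined with Theorem \ref{steptheorem}. Example \ref{sharpexample} shows that the bound is sharp.
\end{proof}

\subsection{The main result: iterating the construction}

\begin{theorem}\label{iterationtheorem}
Define functors on compacta by
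\[W_0=\ast,\qquad W_r=P_{(r+1)(n-1)}\circ\bfV W_{r-1}\quad\text{for }r\geq 1.\]
For every $r\geq 1$, the functors $W_r$ and $P_{(r+1)(n-1)}$ are equivalent on simply connected $LC^{n-1}$ compacta.
\end{theorem}

\begin{proof}
Let $q=r(n-1)$, and suppose that $W_{r-1}$ and $P_q$ are equivalent on sequentially $(n-1)$-connected compacta. For $r=1$ this holds because $P_{n-1}(K)$ is contractible when $K$ is $(n-1)$-connected. For $r>1$ it follows from the inductive hypothesis. By Lemma \ref{localitylemma}, $\bfV W_{r-1}$ and $\bfV P_q$ are equivalent on $LC^{n-1}$ compacta. By Theorem \ref{steptheorem} and Proposition \ref{singprop}, both maps in
\[P_{q+n-1}\circ\bfV P_q\longleftarrow P_{q+n-1}\circ\bfV S\longrightarrow P_{q+n-1}\]
are weak equivalences on simply connected $LC^{n-1}$ compacta. Since $q+n-1=(r+1)(n-1)$, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
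When $n=2$ we have $V_k=W_{k-1}$, so the statement for simply connected $X$ is a case of Theorem \ref{iterationtheorem}.

Now let $X$ be any $LC^1$ Peano continuum. The functors $V_{k-1}$ and $P_{k-1}$ are equivalent on simply connected $LC^1$ compacta, so Lemma \ref{localitylemma} gives $\bfV V_{k-1}(X)\simeq\bfV P_{k-1}(X)$. Each map $X\simeq S(\scrs_m)\to P_{k-1}(\scrs_m)$ is $k$-connected. Hence the tower $\{\pi_j(P_{k-1}(\scrs_m))\}$ is constant with value $\pi_j(X)$ for $j<k$, and has surjective bonding maps for $j=k$. The Milnor sequence gives $\pi_j(X)\cong\pi_j(\bfV P_{k-1}(X))\cong\pi_j(V_k(X))$ for $j<k$.
\end{proof}

All functors in the zigzags above send a point to a weakly contractible space. A basepoint of $X$ therefore determines the basepoints needed to form their homotopy groups.

\subsection{Generalized covering spaces}

\begin{lemma}\label{noncompactlemma}
If $X$ is a simply connected $LC^1$ metrizable space and $k\geq 2$, then $\pi_k(X)\cong\varinjlim_K\pi_k(V_k(K))$, where $K$ ranges over the compact subsets that contain the basepoint.
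\end{lemma}

\begin{proof}
We have $\pi_k(X)\cong\varinjlim_K\pi_k(P_k(K))$. By Lemma \ref{thickeninglemma}, for each $K$ there is a simply connected $LC^1$ compactum $Y$ such that the inclusion $K\subseteq\rho(Y)$ of subsets of $X$ factors through $Y$. Hence a natural transformation that is a weak equivalence on all such $Y$ induces an isomorphism on $\varinjlim_K\pi_k$. Apply this to each transformation in the zigzag joining $P_k$ to $V_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{residualcor}]
A path-connected $\pi_1$-residual metrizable space has a generalized universal covering $p:\wt{X}\to X$ in the sense of \cite{FZ}, by \cite{BF}. The map $p$ induces isomorphisms on $\pi_k$ for $k\geq 2$, and $\wt{X}$ is locally path connected and sequentially $1$-connected \cite[Section 6.1]{Brazas}. The whisker topology on $\wt{X}$ is induced by the pseudometric $d(a,b)=\inf\diam(p\circ\gamma)$, where $\gamma$ ranges over paths from $a$ to $b$. This is a metric, since two distinct points at distance zero would violate unique path lifting. Thus $\wt{X}$ is simply connected, $LC^1$, and metrizable, and Lemma \ref{noncompactlemma} applies.
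\end{proof}

\begin{example}[Shrinking adjunction spaces]
Let $Y$ be obtained by attaching a shrinking sequence of simply connected finite complexes to a one-dimensional Peano continuum. By \cite[Section 4.2]{Brazas}, a sequence of loops converging to a point of the core is sequentially homotopic to its retraction onto the core. A null-homotopic loop in a one-dimensional space contracts within its own image. Away from the core, $Y$ is locally contractible. Hence $Y$ is $\pi_1$-residual, and Corollary \ref{residualcor} describes $\pi_k(Y)$ for every $k\geq 2$. The main theorem of \cite{Brazas} treats the first of these groups that can be non-trivial.
\end{example}

\section{Further applications of completeness}\label{sectionapps}

\subsection{Profinite completions as Peano continua}

For a simply connected finite complex $K$, the profinite completion $\widehat{K}$ is the product over all primes of the $p$-completions of $K$. The map $K\to\widehat{K}$ is an isomorphism on homology with coefficients in each $\bbf_p$, and $\pi_k(\widehat{K})\cong\pi_k(K)\otimes\zhat$ \cite[Chapter VI]{BK}. We may assume, without raising the dimension, that $K$ has one vertex and no $1$-cells \cite[Proposition 4C.1]{Hatcher}.

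\begin{lemma}\label{rescalelemma}
For such a complex $K$ and an integer $N\geq 1$, there are a complex $K'$ with the same number of cells in each dimension and a cellular rational homotopy equivalence $K'\to K$ whose cellular chain map is divisible by $N$ in positive degrees.
\end{lemma}

\begin{proof}
We induct on the cells, in order of dimension. Suppose $f:J'\to J$ has been constructed and the next cell $e^k$ is attached along $\alpha\in\pi_{k-1}(J)$. Since $f$ is a rational equivalence, $f_\#(\beta)=c\alpha$ for some $\beta$ and some $c\geq 1$. Then $f$ extends to a rational equivalence $J'\cup_\beta e^k\to J\cup_\alpha e^k$. Precompose it with the map $J'\cup_{N\beta}e^k\to J'\cup_\beta e^k$ that is the identity on $J'$ and is the cone on a map of degree $N$ on the new cell.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completionthm}]
By Lemma \ref{rescalelemma}, there is a sequence $K=K_1\leftarrow K_2\leftarrow\cdots$ of rational equivalences such that $\{\wt{H}_\ast(K_j;\bbf_p)\}$ is pro-zero for every prime $p$. Let $C_j$ be the reduced mapping telescope of $K_j\leftarrow K_{j+1}\leftarrow\cdots$, with the weak topology. Then $C_{j+1}\subseteq C_j\simeq K_j$. Let $T_j$ be the same set with the topology of $\varprojlim_iC_j/C_i$. Thus $T_j$ is a compactum of dimension at most $\dim(K)+1$, the subspaces $T_i$ shrink to the basepoint, and $T_j/T_i=C_j/C_i$ for $i\geq j$.

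The space $T_j$ is the union of the basepoint and a null sequence of cells of dimension at least $2$. A loop can be pushed off all cells of a given dimension simultaneously, starting with the highest, so $T_j$ is simply connected. The basepoint has arbitrarily small neighborhoods that deformation retract onto some $T_i$, and $T_j$ is locally contractible elsewhere. So $T_j$ is an $LC^1$ Peano continuum. By Lemma \ref{completenesslemma}, the towers $\{\pi_k(T_j)\}_j$ are complete for $k\geq 2$.

Let $Z_j=\holim_iT_j/(T_i\cap T_j)$. There are maps $C_j\to T_j\to Z_j$, compatible as $j$ varies. For fixed $i$, the space $T_j/(T_i\cap T_j)$ is a point once $j\geq i$. Interchanging the limits shows that $\holim_jZ_j$ is contractible, so the towers $\{\pi_k(Z_j)\}_j$ are complete for $k\geq 2$.

Each $C_j/C_i$ is a simply connected, rationally trivial finite complex, and hence is its own profinite completion. For each $p$, the map $C_j\to\{C_j/C_i\}_i$ is a pro-isomorphism on $\bbf_p$-homology. By the Bousfield--Kan tower lemma \cite[III.6]{BK}, it induces an equivalence from the $p$-completion of $C_j$ to the homotopy limit of the $p$-completions of the $C_j/C_i$. Thus $C_j\to Z_j$ is the profinite completion of $C_j$, and $Z_1\simeq\widehat{K}$.

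It remains to show that $T_j\to Z_j$ is a weak equivalence. The map $H_\ast(C_j,C_{j+1})\to H_\ast(Z_j,Z_{j+1})$ is an isomorphism with coefficients in each $\bbf_p$. Rationally both sides vanish, since $C_{j+1}\to C_j$ and its completion are rational equivalences. So this map is an integral isomorphism. Also $H_\ast(C_j,C_{j+1})\cong H_\ast(T_j,T_{j+1})$, because both pairs are formed by attaching the same finitely many cells. It follows that $H_\ast(T_j,T_{j+1})\cong H_\ast(Z_j,Z_{j+1})$, or equivalently that the tower $\{H_\ast(Z_j,T_j)\}_j$ has bijective bonding maps.

Suppose that $k$ is the least degree in which this tower is non-zero. By the relative Hurewicz theorem it is isomorphic in degree $k$ to $\{\pi_k(Z_j,T_j)\}_j$, which is complete by Lemma \ref{closurelemma}. A complete tower with bijective bonding maps is zero, a contradiction. Hence $T_1\to Z_1\simeq\widehat{K}$ is a weak equivalence.
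\end{proof}

\begin{example}
For $K=S^2$ we obtain a Peano continuum $T$ of dimension at most $3$ with $\pi_k(T)\cong\pi_k(S^2)\otimes\zhat$ for all $k$. It is weakly equivalent to an infinite product of spaces, each with non-zero second rational cohomology. By the K\"unneth theorem, the rational singular cohomology of $T$ contains non-zero cup products of every length. Thus covering dimension does not bound singular cup length.
\end{example}

\subsection{Anomalous homology at wild points}

Fix a sign $\varepsilon=\pm 1$. For an abelian group $A$, let $D(A)$ be the quotient of $A\otimes A$ by the relations $a\otimes b=\varepsilon\,b\otimes a$. We will show that a tower $A$ and the tower $D(A)$ cannot both be complete unless $A$ is pro-zero.

\begin{lemma}\label{ranklemma}
Let $B$ be a complete tower of groups of countable torsion-free rank. If $B/NB$ is pro-zero for every $N\geq 1$, then $B$ is pro-zero.
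\end{lemma}

\begin{proof}
It suffices to verify the Mittag-Leffler condition. After reindexing, suppose that the images $J_j$ of $B_j\to B_1$ do not stabilize, and let $J=\bigcap_jJ_j$. Each $NJ_j$ contains some $J_{j'}$, so $NJ_j\not\subseteq J$. Choose a countable subgroup $G\leq B_1$ that contains a positive multiple of every element, and list all pairs $(N_r,g_r)\in\bbn\times G$.

We choose integers $1=j_1<j_2<\cdots$ and elements $b_r\in B_{j_r}$, which we identify with their images in $B_1$. Since $N_rJ_{j_r}\not\subseteq J$, we can choose $b_r$ so that $N_r(b_1+\dots+b_r)-g_r\notin J$. We then choose $j_{r+1}$ so that this element is not in $J_{j_{r+1}}$. The infinite sum $s$ of the $b_r$ is congruent to $b_1+\dots+b_r$ modulo $J_{j_{r+1}}$. Hence $N_rs\neq g_r$ for every $r$, which contradicts the choice of $G$.
\end{proof}

\begin{lemma}\label{quadraticlemma}
If $A$ and $D(A)$ are complete towers, then $A$ is pro-zero.
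\end{lemma}

\begin{proof}
We first show that $A\otimes\bbf$ is Mittag-Leffler when $\bbf$ is $\bbq$ or $\bbf_p$. If not, we may pass to a subsequence so that the images $W_j$ of $A_j\otimes\bbf$ in $W_1=A_1\otimes\bbf$ strictly decrease. Choose $a_j\in A_j$ whose image is not in $W_{j+1}$. Let $t\in D(A_1)$ be the infinite sum of the elements $a_{2j}\otimes\sigma a_{2j+1}\in D(A_{2j})$. Apply to $t$ the homomorphism $D(A_1)\to W_1\otimes W_1$ given by $a\otimes b\mapsto a\otimes b+\varepsilon\,b\otimes a$. The result has finite rank. However, its image in $(W_1/W_{2r+2})^{\otimes 2}$ has rank $2r$ for every $r$, a contradiction.

Each $A/pA$ is now complete and Mittag-Leffler, hence pro-zero. So $A/NA$ is pro-zero for every $N$. If $A\otimes\bbq$ is pro-zero, then $A$ is pro-isomorphic to its torsion subtower, and Lemma \ref{ranklemma} finishes the proof.

Suppose that $A\otimes\bbq$ is not pro-zero. Being Mittag-Leffler, it has a non-zero inverse limit. Reindexing and clearing denominators, we find elements $a_j\in A_j$ of infinite order with $\sigma a_{j+1}=M_ja_j$, where $M_j$ is a multiple of $j!$. For a group $G$, let $G_\bullet$ be the tower with terms $G$ and bonding maps $M_j$. The $a_j$ define a map $\bbz_\bullet\to A$.

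If $V$ is a tower with bijective bonding maps and $M$ is complete, then all groups $\operatorname{Ext}^i(V,M)$ in the category of towers vanish. Indeed, $V$ is isomorphic to a constant tower, and the constant-tower functor is an exact left adjoint of $\varprojlim$. Since $\zhat/\bbz$ is a rational vector space, our map therefore extends to a map $\zhat_\bullet\to A$, which we write as $\lambda\mapsto\lambda a_j$. The kernel of the multiplication $\zhat\otimes\zhat\to\zhat$ is also a rational vector space. So it forms a subtower of $\zhat_\bullet\otimes\zhat_\bullet$ with bijective bonding maps, and this subtower maps trivially to $D(A)$. Hence
\[\lambda a_j\otimes\mu a_j=\lambda\mu a_j\otimes a_j\quad\text{in }D(A_j),\text{ for all }\lambda,\mu\in\zhat.\]
If $\varepsilon=-1$, this gives $\lambda a_j\wedge a_j=0$ in $\Lambda^2(A_j\otimes\bbq)$. If $\varepsilon=1$, it gives $(\lambda a_j)^2=(\lambda^2a_j)\,a_j$ in the symmetric algebra of $A_j\otimes\bbq$. In both cases $\lambda a_j$ is a rational multiple of $a_j$ in $A_j\otimes\bbq$.

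Thus the image $B$ of $\zhat_\bullet\to A$ is a tower of groups of rank one. The tower $\zhat_\bullet$ is complete and is pro-zero modulo every $N$. So $B$ has the same two properties, by Lemma \ref{closurelemma}, and $B$ is pro-zero by Lemma \ref{ranklemma}. This is impossible, because the $a_j$ have infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anrthm}]
Suppose that $X$ is $LC^{n-1}$ for some $n\geq 2$. We show that $X$ is $LC^n$ at each point $x$. By Lemma \ref{thickeninglemma}, there is a decreasing base of open neighborhoods $U_j$ of $x$ such that $\overline{U}_{j+1}\subseteq U_j$ and this inclusion factors through a sequentially $(n-1)$-connected compactum $K_j$. The $K_j$ form a shrinking tree with a single branch, so $\pi_k(K_\bullet)$ is complete for all $k\geq 2$.

Milnor's exact sequence for the inverse limit $\{x\}=\bigcap_j\overline{U}_j$ shows that the reduced Steenrod homology groups of the $\overline{U}_j$ form complete towers \cite{Milnor}. By hypothesis, these towers are interleaved with the singular homology towers $\wt{H}_k(K_\bullet)$, which are therefore complete. The stable homotopy groups of spheres are finitely generated. So the Atiyah--Hirzebruch spectral sequence and Lemmas \ref{closurelemma} and \ref{sslemma} show that $\pi_k(\Omega^\infty\Sigma^\infty K_\bullet)$ is complete for all $k$. By the exact sequence of the pair, $\pi_{2n}(\Omega^\infty\Sigma^\infty K_\bullet,K_\bullet)$ is complete.

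For an $(n-1)$-connected space $K$, the pair $(\Omega^\infty\Sigma^\infty K,K)$ is $(2n-1)$-connected. Its $(2n)$-th homotopy group is naturally the bottom homology group of the quadratic construction $(K\wedge K)_{h\Sigma_2}$; this follows from the relative Hurewicz theorem and the standard filtration of $\Omega^\infty\Sigma^\infty K$ \cite{May}. That group is $D(\pi_n(K))$, with $\varepsilon=(-1)^n$. By Lemma \ref{quadraticlemma}, $\pi_n(K_\bullet)$ is pro-zero, and so $X$ is $LC^n$ at $x$.

By induction, $X$ is $LC^r$ for all $r$. A finite-dimensional compactum with this property is an ANR \cite[Chapter V]{Hu}.
\end{proof}

\end{document}
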